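# Unitary integrable models at real q are hybrid chains of q-bosons and q-spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A converse is proved to Kundu's scheme for generating integrable models from one Lax operator. For real $q$, every irreducible unitary monodromy matrix that is rational in the spectral parameter is a finite chain of $q$-bosons followed by a finite-dimensional spin block. The Hilbert space may be infinite-dimensional and no pseudo-vacuum is assumed. The result holds for the trigonometric $gl_n$ $R$-matrix, where the boson chain is labelled by an affine permutation and the factorization is unique. In the six-vertex case all factors are reductions of the unified Lax operator. Rationality follows, up to a scalar, from analyticity outside the unit circle, whereas analyticity inside it allows infinite chains.

PACS numbers: 02.30.Ik, 02.20.Uw, 05.50.+q, 03.65.Fd

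## 1. Introduction

An integrable quantum chain, and the vertex model attached to it, is specified by an operator-valued solution of the Yang–Baxter relation. For the six-vertex $R$-matrix, Kundu [1] exhibited one Lax operator whose reductions include $q$-spins and $q$-bosons. He multiplied these reductions into hybrid chains and wrote a common Bethe ansatz for them. The scheme does not say whether it misses any models. We show that at real $q$ it misses no unitary one, and we extend this statement to all ranks.

The problem of describing all Lax operators goes back to Izergin and Korepin [2]. Tarasov [3] solved it for monodromy matrices with a vacuum and a finite-dimensional one-particle space. Chari and Pressley [4] classified the finite-dimensional irreducible representations (see also [5]). Shifted quantum affine algebras supply further Lax matrices and highest weight modules [6]. These works assume a vacuum, finite dimension or a Gauss decomposition.

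On the Hilbert space side, Soibelman [7] classified the unitary solutions *without* spectral parameter. They are products of $q$-boson matrices labelled by the finite Weyl group. Narayanan [8] constructed such products for affine Weyl groups. His algebra consists of matrix elements of integrable highest weight modules, and his products have no spin factor.

We obtain the following results, which to our knowledge are new.

* Theorem 1 gives a unique normal form for rational unitary solutions, for every $gl_n$. It reduces their classification to the finite-dimensional case.
* Theorem 2 identifies the six-vertex normal forms with Kundu's hybrid chains.
* Theorem 3 derives rationality from causality. Classical causal unitary matrices include infinite and continuous products [9], and none of these survives here except as a scalar factor.

The proof removes one lattice site at a time. This is an operator version of the Blaschke–Potapov factorization [9] and of layer stripping [10]. The elementary boson matrices and the use of $q$-commuting corner entries are due to Soibelman [7]. A quantum QR decomposition without spectral parameter appears in [11]. The main additional step is Lemma 3, which shows that the removed site commutes with the rest of the chain.

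## 2. Lax operator approach

Fix $n\ge2$ and $0<q<1$, and put $\omega=q-q^{-1}$. Let $\chi_{ab}=z$ for $a<b$ and $\chi_{ab}=v$ for $a\ge b$. The trigonometric $R$-matrix [12] is $R=\mathcal P\check R$, where $\mathcal P$ is the flip and
$$\check R(z,v)\,e_a\otimes e_b=(z-v)q^{\delta_{ab}}\,e_b\otimes e_a+\omega\chi_{ab}\,e_a\otimes e_b .$$
One has $\check R=zS-vS^{-1}$ with $S$ real symmetric, with eigenvalues $q$ and $-q^{-1}$.

A *solution* is an $n\times n$ matrix $T(z)$ of bounded operators on a separable Hilbert space $H$ such that
$$\check R(z,v)\,T_1(z)T_2(v)=T_1(v)T_2(z)\,\check R(z,v).\tag{2.1}$$
In components,
$$q^{\delta_{ac}}T_{cb}(z)T_{ad}(v)-q^{\delta_{bd}}T_{ad}(v)T_{cb}(z)=\omega\,\frac{\chi_{bd}T_{ab}(v)T_{cd}(z)-\chi_{ac}T_{ab}(z)T_{cd}(v)}{z-v}.\tag{2.2}$$
A product of solutions with mutually commuting entries is a solution.

We consider two classes of unitary solutions.

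* $T$ is *rational unitary* if it is an operator polynomial divided by a scalar polynomial, and is unitary on $\mathbb C^n\otimes H$ for $|z|=1$.
* $T$ is *causal unitary* if it is bounded and holomorphic in $|z|>1$, and has unitary strong radial limits almost everywhere on $|z|=1$.

Suppose a nonzero polynomial solution $P$ has $P^\dagger P=PP^\dagger$ scalar on the circle. By the Fejér–Riesz theorem it becomes rational unitary after division by a scalar polynomial. We call this step *normalization*.

Let $M$ be the von Neumann algebra generated by the entries of $T$. We call $T$ *irreducible* if $M=B(H)$, and *factorial* if $M$ has trivial centre. We repeatedly use the fact that an operator commuting with a unitary has an adjoint that also commutes with it.

We need the quantum determinant. Its construction is standard, but we include it because no triangularity is assumed. Let $\Lambda^k\subset(\mathbb C^n)^{\otimes k}$ be the space of $q$-antisymmetric tensors. The matrix $\check R(z,q^2z)$ is a multiple of the projector onto $\Lambda^2$. Hence
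$$X_k(z)=T_1(z)T_2(q^{-2}z)\cdots T_k(q^{2-2k}z)$$
preserves $\Lambda^k\otimes H$. The line $\Lambda^n$ is spanned by $\varepsilon=\sum_\pi(-q)^{\ell(\pi)}e_{\pi(1)}\otimes\cdots\otimes e_{\pi(n)}$, and $X_n$ acts on it by
$$D(z)=\sum_{\pi\in S_n}(-q)^{\ell(\pi)}\,T_{1\pi(1)}(z)\cdots T_{n\pi(n)}(q^{2-2n}z).$$
The determinant $D$ is multiplicative for products of commuting solutions.

Write $\varepsilon=\sum_b e_b\otimes\varepsilon_b$, where the $\varepsilon_b$ form a basis of $\Lambda^{n-1}$. Then $X_n\varepsilon=\varepsilon D$ reads
$$T(z)Y(z)=D(z)\cdot 1.\tag{2.3}$$
The entries of $Y(z)$ are polynomials in the entries of $T(q^{-2}z),\dots,T(q^{2-2n}z)$.

We also use the scalar unitary solution
$$\Pi(z)=\sum_{a<n}E_{a+1,a}+z^{-1}E_{1n},\qquad \Pi^n=z^{-1}.$$

**Lemma 1.** *For a rational or causal unitary solution, $D(z)$ is central in $M$ and $D\not\equiv0$.*

*Proof.* Put $\mathbf R=R_{10}(z,v)\cdots R_{n0}(q^{2-2n}z,v)$. Relation (2.1) gives $\mathbf RX_nT_0(v)=T_0(v)X_n\mathbf R$. Since $R$ is itself a solution, $\mathbf R\varepsilon=\varepsilon r$ for a numerical matrix $r(z,v)$. Therefore $rD(z)T(v)=T(v)D(z)r$.

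Taking for $T$ the matrix $\Pi$, or a constant invertible diagonal matrix, shows that $r$ is scalar. It is nonzero at $z=0$, where $R$ is invertible. So $D$ is central.

Suppose $X_k$ vanishes identically on $\Lambda^k\otimes H$. Its first factor is invertible almost everywhere on the circle, so the product of the other factors vanishes there on $\Lambda^k\otimes H$. Contractions of $\Lambda^k$ in the first slot span $\Lambda^{k-1}$. By analyticity, $X_{k-1}$ vanishes identically on $\Lambda^{k-1}\otimes H$. Thus $D\equiv0$ would force $T\equiv0$. ∎

## 3. Unified model

On $\ell^2(\mathbb N)$ define the $q$-boson by $\gamma|k\rangle=q^k|k\rangle$ and $\beta|k\rangle=(1-q^{2k})^{1/2}|k-1\rangle$. Then
$$\beta\gamma=q\gamma\beta,\qquad \beta^*\beta+\gamma^2=1,\qquad \beta\beta^*+q^2\gamma^2=1.\tag{3.1}$$
These relations make
$$G=\begin{pmatrix}\beta&-q\gamma\\ \gamma&\beta^*\end{pmatrix}\oplus 1_{n-2},\qquad G_i=\Pi^{i-1}G\,\Pi^{1-i}\quad(i\in\mathbb Z/n)$$
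unitary solutions with $D=1$.

To a rational solution we attach a periodic infinite matrix. For $1\le a,b\le n$, let $T[a+kn,\,b+ln]$ be the coefficient of $z^{l-k}$ in the expansion of $T_{ab}$ at $0$. This respects products. The matrix $\Pi$ becomes the shift, with ones at $(j+1,j)$. Left multiplication by $G_i$ mixes only the rows congruent to $i$ and $i+1$.

For such a matrix we use three notions.

* The *depth* of position $(m,j)$ is $m-j$, and $\nu(T)$ is the largest depth of a nonzero entry.
* $I(T)\subset\mathbb Z/n$ is the set of rows with a nonzero entry of depth $\nu(T)$.
* A *corner* is a nonzero entry $(m,j)$ such that all other entries $(m',j')$ with $m'\ge m$ and $j'\le j$ vanish.

Every nonzero entry of maximal depth is a corner. If $I\ne\mathbb Z/n$, define
$$i=\min\{i'\in\{1,\dots,n\}:\ i'\notin I,\ i'+1\in I\},\qquad j=i+1-\nu.\tag{3.2}$$
Then $(i+1,j)$ is a corner, and rows $i$ and $i+1$ vanish to the left of column $j$.

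An *affine permutation* is a bijection $w$ of $\mathbb Z$ with $w(j+n)=w(j)+n$. The notions above apply to its matrix, which has ones at $(w(j),j)$. Let $s_i$ exchange $i+kn$ and $i+1+kn$ for all $k$, and let $\ell(w)$ count inversions modulo translation by $n$.

We have $I(w)=\mathbb Z/n$ exactly when $w$ is the shift by $\nu$. Otherwise (3.2) gives $w^{-1}(i+1)=j<w^{-1}(i)$, so $\ell(s_iw)=\ell(w)-1$. We can therefore define
$$T_w=\Pi^{\nu}\ \text{ if $w$ is a shift},\qquad T_w=G_i\,T_{s_iw}\ \text{ otherwise},$$
with a new boson in each factor. Thus $T_w$ is a chain of $\ell(w)$ bosons.

Call a rational unitary solution $F$ *regular* if $\nu(F)=0$ and $I(F)=\mathbb Z/n$. This means that $F$ is holomorphic at $0$ and $F(0)$ is upper triangular with nonzero diagonal entries.

**Theorem 1.** *Every factorial rational unitary solution is unitarily equivalent to a multiple of*
$$T_w(z)\,F(z)\quad\text{on}\quad \ell^2(\mathbb N)^{\otimes\ell(w)}\otimes H_F,$$
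*where $w$ is an affine permutation and $F$ is an irreducible regular solution with $\dim H_F<\infty$. Every such product is irreducible. It determines $w$, and it determines $F$ up to unitary equivalence.*

For a rational solution, unitarity and (2.1) are finitely many relations among the coefficients of the numerator. They pass to the central decomposition. Hence an arbitrary rational unitary solution is a direct integral of these normal forms. This covers products of unitary spins and bosons taken in any order.

## 4. Construction of the unitary models

Throughout this section solutions are rational unitary. Put $K_a=q^{-E_{aa}}$, with $a$ read modulo $n$.

### 4.1 Splitting off a q-boson

Suppose $T$ is holomorphic at $0$ and the first column of $T(0)$ is $(x,y,0,\dots,0)^t$. Set $z=0$, $b=1$ and $c=2,1$ in (2.2). This gives
$$T(v)\,K_1y=K_2y\,T(v),\qquad T(v)\,K_1x=(K_1x-\omega E_{21}y)\,T(v).\tag{4.1}$$
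Here $K_1y$ means $K_1\otimes y$, and similarly for the other terms.

**Lemma 2.** *If $T$ is factorial and $X=T[m,j]$ is a corner, then $X=u|X|$ with $u$ a scalar phase and $|X|$ injective. Moreover $T\,K_j|X|=K_m|X|\,T$.*

*Proof.* The solution $\Pi^{1-m}T\Pi^{j-1}$ has this corner at $(1,1)$. It is therefore holomorphic at $0$, with first column $(X,0,\dots,0)^t$ there. By (4.1) it commutes with $K_1X$.

Being unitary on the circle, it commutes with both factors $1\otimes u$ and $K_1\otimes|X|$ of the polar decomposition. So the nonzero partial isometry $u$ is central, hence a scalar phase, and $|X|$ is injective. The last claim follows from $\Pi K_a\Pi^{-1}=K_{a+1}$. ∎

**Lemma 3.** *Let $T$ be factorial and holomorphic at $0$. Suppose the first column of $T(0)$ vanishes below its second entry, and that this entry is nonzero. Then*
$$H=\ell^2(\mathbb N)\otimes\tilde H,\qquad T=G\,\tilde T,$$
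*where $\tilde T$ is a factorial solution on $\tilde H$. The first column of $\tilde T(0)$ has only its first entry nonzero.*

*Proof.* The entry $(2,1)$ is a corner. By Lemma 2 the column equals $u(x,y,0,\dots,0)^t$, with $u$ a phase and $y$ positive and injective. The relations (4.1) are linear in the column, so they hold for these $x,y$.

On the circle the second relation says $TK_1xT^\dagger=K_1x-\omega E_{21}y$. Its adjoint gives
$$T\,K_1x^*=(K_1x^*-\omega E_{12}y)\,T,$$
and this extends to all $v$ by rationality. Take the $(1,1)$ entry at $v=0$ of this identity and of the first relation in (4.1). We obtain
$$xy=qyx,\qquad xx^*=x^*x+(1-q^2)y^2.$$

It follows that $\rho=(x^*x+y^2)^{1/2}$ is injective and commutes with $x,x^*,y$. Define contractions $\beta,\gamma\in M$ by $x=\beta\rho$ and $y=\gamma\rho$. They commute with $\rho$ and satisfy (3.1), and $\gamma$ is positive and injective.

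Such a pair is a multiple of the Fock representation [13]. Indeed, $\beta^*=s(1-q^2\gamma^2)^{1/2}$ with an isometry $s$ satisfying $\gamma s=qs\gamma$. So $\gamma$ vanishes on $\bigcap_k s^kH$, and this intersection is zero. Hence $H=\bigoplus_k s^k\ker\beta$, with $\gamma=1$ on $\ker\beta$. Put $\tilde H=\ker\beta$.

Form $G$ from this $\beta$ and $\gamma$. As a solution, $G$ satisfies (4.1) with $\beta,\gamma$ in place of $x,y$. Multiplying by $\rho$, which commutes with $G$, shows that $G$ satisfies the same two relations (4.1) as $T$. Consequently
$$\tilde T=G^\dagger T\quad\text{commutes with } K_1x \text{ and } K_1y .$$

By unitarity $\tilde T$ also commutes with their adjoints, and hence with $K_1\rho$. Now $K_1x=\beta K_1\rho$, $K_1y=\gamma K_1\rho$, and $K_1\rho$ has dense range. So $\tilde T$ commutes with $\beta$, $\gamma$ and $\beta^*$, and it acts on $\tilde H$ alone.

Cancelling the invertible factor $G_1G_2$ in (2.1), with subscripts denoting auxiliary spaces, shows that $\tilde T$ is a solution. Since $\beta,\gamma\in M$, we have $M=B(\ell^2)\,\bar\otimes\,\tilde M$, so $\tilde T$ is factorial. Finally $G^\dagger u(x,y,0,\dots)^t=(u\rho,0,\dots)^t$. ∎

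### 4.2 The spin block

**Lemma 4.** *A factorial regular solution $F$ is a multiple of a finite-dimensional irreducible one.*

*Proof. Weights.* The entries $k_a=F_{aa}(0)$ are corners. By Lemma 2 they are injective, they commute, and
$$|k_a|F_{bc}=q^{\delta_{ab}-\delta_{ac}}F_{bc}|k_a|.$$
Their product is $D(0)$, which is a scalar by Lemma 1 and is nonzero by injectivity. So each $k_a$ is invertible, and $h=\sum_a a\log_q|k_a|$ is a bounded self-adjoint element of $M$. It satisfies
$$[h,F_{bc}]=(b-c)F_{bc}.\tag{4.2}$$
Thus $e^{2\pi ih}$ is central, hence scalar, and $h$ has finite spectrum. Let $Q\in M$ be the projection for its largest eigenvalue. Then $F_{bc}Q=0$ for $b>c$, $QF_{bc}=0$ for $b<c$, and $F_{bb}$ commutes with $Q$.

*Ordering.* Write $F=P/p$, with $P=\sum_rP^{(r)}z^r$ a polynomial and $p$ a scalar polynomial. Let $\mathcal A$ be the algebra generated by the finitely many $P^{(r)}_{ab}$. By (2.3), $F^\dagger=Y/D$ on the circle. So $\mathcal A$ is closed under adjoints, and it is weakly dense in $M$.

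Give $P^{(r)}_{ab}$ the height $nr+b-a$. Let $g=P^{(r)}_{cb}$ and $g'=P^{(r')}_{ad}$ have heights $\eta\ge\eta'$. Expanding (2.2) in $v/z$ expresses $q^{\delta_{ac}}gg'-q^{\delta_{bd}}g'g$ through the products

* $P_{ab}^{(r'-k)}P_{cd}^{(r+k)}$ with $k\ge0$, where $k=0$ occurs only if $b<d$;
* $P_{ab}^{(r+k)}P_{cd}^{(r'-k)}$ with $k\ge0$, where $k=0$ occurs only if $a<c$.

In each product the heights are $\eta+t$ and $\eta'-t$ for some $t\ge1$. The sum of squared heights therefore strictly increases. This sum is bounded on words of fixed length. By downward induction on it, $\mathcal A$ is spanned by words in any prescribed order.

Place the generators $P^{(r)}_{bc}$ with $b<c$ on the left, the diagonal ones in the middle, and those with $b>c$ on the right.

*Conclusion.* With this order, $Q\mathcal AQ$ is generated by the diagonal entries. These commute on $QH$. For equal indices this follows at once from (2.2). For $b>d$, each term that (2.2) gives for $[P_{bb}(z),P_{dd}(v)]$ ends in $P_{bd}$, which annihilates $QH$.

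Hence $QMQ$ is a commutative factor, so $Q$ is a minimal projection. Therefore $F$ is a multiple of an irreducible solution, in which $QH=\mathbb C\Omega$. The dense subspace $\mathcal A\Omega$ is spanned by words in the generators with $b<c$, applied to $\Omega$. Each such generator lowers $h$, so only finitely many of these words are nonzero. ∎

### 4.3 Trigonometric class with real q

**Lemma 5.** *If $F$ is regular, then $T_wF$ and $w$ have the same corners. In particular they have the same $\nu$ and $I$.*

*Proof.* The Fock vacuum expectation of $T_w$ is a monomial matrix with the pattern of $w$. The vacuum expectation of $(T_wF)[w(j),j]$ is thus a nonzero multiple of $F[j,j]$. So all these entries are nonzero.

Next we claim that column $j$ of $T_wF$ vanishes below row $\mu_w(j)=\max_{j'\le j}w(j')$. This is clear for shifts. Let $T_w=G_iT_{w'}$, so that $w'^{-1}(i)<w'^{-1}(i+1)$. Put $\mu=\mu_{w'}(j)$ and assume the claim for $w'$.

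* If $\mu\equiv i$, then $G_i$ extends the support at most to row $\mu+1$, and $\mu_w(j)\ge\mu+1$.
* If $\mu\equiv i+1$, the support stays in rows $\le\mu$. Also $w'^{-1}(\mu-1)<w'^{-1}(\mu)\le j$, so $\mu_w(j)\ge\mu$.
* Otherwise the support again stays in rows $\le\mu$, and $s_i$ fixes $\mu$, so $\mu_w(j)\ge\mu$.

This proves the claim. Thus every nonzero entry of $T_wF$ has a position of $w$ weakly below and to the left of it, and every position of $w$ carries a nonzero entry. The lemma follows. ∎

**Proof of Theorem 1.** *Existence.* Let $T$ be factorial with $I(T)\ne\mathbb Z/n$, and take $i,j$ from (3.2). The solution $\Pi^{1-i}T\Pi^{j-1}$ has maximal depth $1$. Its entry $(2,1)$ is nonzero and its entry $(1,0)$ is zero. Hence it is holomorphic at $0$ and Lemma 3 applies. We get $T=G_i\tilde T$ with $\tilde T$ factorial.

The rows of $\tilde T$ not congruent to $i$ or $i+1$ are those of $T$. Rows $i$ and $i+1$ still vanish to the left of column $j$, and now
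$$\tilde T[i,j]\ne0,\qquad \tilde T[i+1,j]=0.$$
So $(i,j)$ is a corner of $\tilde T$. The diagonal of depth $\nu(T)$ has lost exactly its entries in the rows congruent to $i+1$, and no deeper entry has appeared. Thus $(\nu,|I|)$ decreases lexicographically.

The determinant is unchanged by this step. If $\nu\le-nk$, then the solution is $O(z^k)$ at $0$ and $D=O(z^{nk})$. Since $D\not\equiv0$, $\nu$ is bounded below and the process stops. It stops at a solution $\Pi^\nu F$ with $F$ regular, and Lemma 4 applies to $F$.

We now retrace the steps. Suppose $\tilde T$ is a multiple of $T_{w'}F$, and put $w=s_iw'$. By Lemma 5, $(i,j)$ is a corner of $w'$. Therefore $w(j)=i+1$ and $w^{-1}(i)>j$.

In the rows not congruent to $i,i+1$, the matrix $w$ agrees with $w'$. By Lemma 5, $w'$ has no entry deeper than $\nu(T)$, and its entries of that depth lie in the rows $I(T)\setminus\{i+1\}$. Hence $\nu(w)=\nu(T)$ and $I(w)=I(T)$. Rule (3.2) then selects the same $i$ for $w$, and $T$ is a multiple of $G_iT_{w'}F=T_wF$.

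*Irreducibility and uniqueness.* We use induction on $\ell(w)$. By Lemma 5, $T=T_wF$ determines $\nu(w)$ and $I(w)$. If $I(w)=\mathbb Z/n$, both claims are immediate.

Otherwise $T$ determines $i$ and $j$, and $T=G_i\tilde T$ with $\tilde T=T_{s_iw}F$ irreducible by induction. The matrix $s_iw$ has depth at most $\nu(w)$ and has a one at $(i,j)$. Its one in row $i+1$ lies to the right of column $j$. So $(i,j)$ is a corner of $s_iw$, and hence of $\tilde T$. By Lemma 2, $\tilde T[i,j]=u\rho$ with $u$ a phase and $\rho$ positive and injective. Then
$$T[i,j]=u\,\beta\otimes\rho,\qquad T[i+1,j]=u\,\gamma\otimes\rho .$$

As in Lemma 3, these two entries determine $u$, $1\otimes\rho$, $\beta\otimes1$ and $\gamma\otimes1$, and all of these lie in $M$. Thus $M$ contains $B(\ell^2)\otimes1$ and the entries of $\tilde T$, so $T$ is irreducible.

A unitary equivalence between two normal forms must intertwine their operators $\beta\otimes1$ and $\gamma\otimes1$. It therefore has the form $1\otimes U$, where $U$ is an equivalence between the two solutions $\tilde T$. Induction completes the proof. ∎

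### 4.4 Rational class

The bosons disappear for Yang's $R$-matrix $R(u)=u+i\mathcal P$. *A factorial solution that is rational in $u$ and unitary for real $u$ is a multiple of a finite-dimensional irreducible one.*

Indeed, such a solution is holomorphic at infinity. Letting $u\to\infty$ in the Yang–Baxter relation shows that the entries of $T(\infty)$ are central. Write $F=T(\infty)^{-1}T=1+iJ/u+\cdots$. Unitarity gives $J=J^\dagger$, and the next order of the relation gives $[J_1+\mathcal P,F_2(v)]=0$.

So the bounded self-adjoint operator $h=-\sum_a aJ_{aa}$ satisfies (4.2). The rest of the proof of Lemma 4 applies, using the Poincaré–Birkhoff–Witt theorem and the quantum comatrix of the Yangian [14, Ch. 1].

## 5. Inhomogeneous and hybrid models

### 5.1 The six-vertex case

Take $n=2$ and $z=\xi^2$, with $\xi=q^\lambda$. Conjugating a solution by $\mathrm{diag}(1,\xi^{-1})$ gives a solution for the symmetric $R$-matrix of [1]. Its weights are proportional to $[\lambda+1]_q$, $[\lambda]_q$ and $1$. We mark this gauge by a hat.

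The unified operator of [1] is
$$L^{anc}=\begin{pmatrix}\xi c_1^+q^{S^3}+\xi^{-1}c_1^-q^{-S^3}&\epsilon S^-\\ \epsilon S^+&\xi c_2^+q^{-S^3}+\xi^{-1}c_2^-q^{S^3}\end{pmatrix}.$$
We need three of its reductions:
$$L^+=\begin{pmatrix}-q\xi\gamma&\beta\\ \beta^*&\xi^{-1}\gamma\end{pmatrix},\qquad L^-=\sigma^xL^+\sigma^x,\qquad L_s(\lambda)=\begin{pmatrix}[\lambda+S^3]_q&S^-\\ S^+&[\lambda-S^3]_q\end{pmatrix}.$$
The operator $L^+$ has $\gamma=q^{S^3}$, $c_1^+=-q$, $c_2^-=1$ and $c_1^-=c_2^+=0$. It is the Fock realization of the exponentially deformed algebra of [1, §4.1]. The operator $L^-$ has $\gamma=q^{-S^3}$, $c_1^-=1$, $c_2^+=-q$ and $c_1^+=c_2^-=0$. The operator $L_s$ is the $q$-spin of dimension $2s+1$. It is unitary up to a scalar for $\mathrm{Re}\,\lambda=\frac12$, so the massive XXZ chains of every spin belong to our class.

**Theorem 2.** *Let $\hat T(\xi)$ be an irreducible solution for the six-vertex $R$-matrix, rational in $\xi$ and unitary on $|\xi|=1$. Then, up to a scalar function,*
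$$\hat T\simeq\underbrace{L^\pm\cdots L^\pm}_{l}\;L_{s_1}(\lambda-\lambda_1)\cdots L_{s_m}(\lambda-\lambda_m)\;\Xi .\tag{5.1}$$
*Here $l,m\ge0$, all bosons carry the same sign, the $\lambda_k$ are complex, and $\Xi$ is a constant diagonal or antidiagonal matrix. The identification is unitary on the boson spaces and linear on the spin block.*

*Proof.* Undo the gauge and call the result $T(\xi)$. We first show that $T$ depends only on $\xi^2$, up to a scalar.

Since $\check R(z,z)$ is scalar, $T_1(\xi)T_2(-\xi)=T_1(-\xi)T_2(\xi)$. Hence
$$c=T_1(-\xi)^{-1}T_1(\xi)=T_2(\xi)T_2(-\xi)^{-1}$$
acts trivially on both auxiliary spaces, and $T(\xi)=cT(-\xi)$. Comparing (2.1) at $\xi$ and $-\xi$ shows that $c$ commutes with all entries, so $c$ is scalar. Dividing $T$ by a nonzero scalar matrix element gives a rational function of $z$. After normalization, Theorem 1 applies.

In the symmetric gauge $\hat\Pi=\xi^{-1}\sigma^x$, $\hat G_1=L^+\sigma^x$ and $\hat G_0=L^-\sigma^x$. The factors $G_0$ and $G_1$ alternate in $T_w$, and $\sigma^xL^\pm=L^\mp\sigma^x$. Moving every $\sigma^x$ to the right therefore leaves $l=\ell(w)$ bosons of one sign. They are followed by a finite-dimensional regular solution and a power of $\sigma^x$.

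Multiply this regular solution by a constant diagonal unitary so that all $k_a$ are positive. Its expansions at $0$ and $\infty$ then define an irreducible representation of $U_q(\widehat{gl}_2)$. By the theorem of Tarasov and Chari–Pressley [3–5], every finite-dimensional irreducible representation is a tensor product of evaluation representations, up to a scalar factor and a diagonal twist. These are the $L_s(\lambda-\lambda_k)$. ∎

### 5.2 Infinite chains

Chains of infinite length, and continuum limits at fixed $q$, need not be rational. Causality rules them out, for every $n$.

**Theorem 3.** *A factorial causal unitary solution is a scalar function times a rational unitary solution. It is therefore described by Theorem 1.*

*Proof.* By Lemma 1, $D$ is a bounded scalar function that is not identically zero. Its boundary values are thus nonzero almost everywhere.

The matrix $Y$ in (2.3) is holomorphic in $|z|>q^2$, including infinity. Hence $Y^\#(z)=Y(1/\bar z)^\dagger$ is holomorphic in $|z|<q^{-2}$. On the circle, (2.3) and unitarity give $Y^\#=\bar D\,T$.

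Choose vectors with $f=\langle\phi,T\psi\rangle\not\equiv0$, and put $g=\langle\phi,Y^\#\psi\rangle$. On the circle $g=\bar Df$. So $g\not\equiv0$, and $gT=fY^\#$ almost everywhere there. By the Luzin–Privalov uniqueness theorem, this equality holds throughout $1<|z|<q^{-2}$.

Thus $T/f$ and $Y^\#/g$ join into one function on the Riemann sphere. Its poles lie among the finitely many zeros of $f$ in $|z|\ge q^{-1}$ and of $g$ in $|z|\le q^{-1}$, and they have finite order. By Liouville's theorem, $T/f$ is rational. Normalization finishes the proof. ∎

The side of the circle matters, as the following example shows. For $n=2$ let $L(z)=R(z,1)/(qz-q^{-1})$. It is contractive in $|z|\le1$ and unitary on the circle. Both $L$ and $L^\dagger$ fix $e_1\otimes e_1$. The diagonal element of $L$ on $e_2\otimes e_1$ is
$$b(z)=\frac{z-1}{qz-q^{-1}},\qquad |b(z)|\le b_0=\frac2{q+q^{-1}}<1\quad(|z|\le1).$$

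Take spins at the nonzero integers, with reference state $e_1$, and set
$$T^{(N)}=L_1\cdots L_N\,L_{-N}\cdots L_{-1}.$$
Consider a unit vector that is in the reference state outside $|k|\le N_0$. After $L_{-N}\cdots L_{-1}$ has acted, its auxiliary $e_2$ component has norm at most $b_0^{N-N_0}$. The extra factor $L_{N+1}L_{-N-1}$ fixes the $e_1$ component. So $T^{(N+1)}-T^{(N)}$ has norm at most $2b_0^{N-N_0}$ on this vector. The same estimate holds for the adjoints.

The strong limit $T$ is therefore a solution that is holomorphic and bounded in the disc and unitary on the circle. It is irreducible. Indeed $L(1)$ is the flip, so $T(1)$ shifts the chain, and products of its entries and their adjoints give all local spin operators.

However, $D=\lim_N b(q^{-2}z)^{2N}=0$ for $|z|\le q^2$. By Lemma 1, $T$ is not a scalar multiple of a rational unitary solution.

## 6. Unified solutions

The Bethe ansatz of [1] presupposes a pseudo-vacuum. Theorem 2 supplies one for every irreducible model in our class, once the constant matrix $\Xi$ is set aside.

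For $n=2$, the diagonal entries of $Y(z)$ are $T_{22}(q^{-2}z)$ and $T_{11}(q^{-2}z)$. The transfer matrix $\tau=\mathrm{tr}\,T$ therefore satisfies
$$\tau(z)^\dagger=\tau(q^{-2}z)/D(z)\qquad(|z|=1,\ D(z)\neq0).$$
So the transfer matrices form a commuting family of normal operators.

Suppose $\Xi$ is diagonal. Conjugation by $\sigma^x$ leaves $\tau$ unchanged, so we may assume that the bosons in (5.1) are $L^-$. The product of the Fock vacua and the highest spin states is annihilated by $\hat T_{21}$. Up to the common scalar factor, the eigenvalues of $\hat T_{11}$ and $\hat T_{22}$ on it are
$$a(\lambda)=\Xi_{11}\,\xi^{-l}\prod_k[\lambda-\lambda_k+s_k]_q,\qquad d(\lambda)=\Xi_{22}\,(-q\xi)^l\prod_k[\lambda-\lambda_k-s_k]_q .$$
The formulas of [1] then apply. The Bethe eigenvalues are
$$\Lambda(\lambda)=a(\lambda)\prod_j\frac{[u_j-\lambda+1]_q}{[u_j-\lambda]_q}+d(\lambda)\prod_j\frac{[\lambda-u_j+1]_q}{[\lambda-u_j]_q},$$
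where the $u_j$ solve
$$\frac{a(u_j)}{d(u_j)}=\prod_{k\ne j}\frac{[u_j-u_k+1]_q}{[u_j-u_k-1]_q}.$$
The total $S^3$ commutes with $\tau$. Its eigenspaces are finite-dimensional because all bosons carry the same sign. Hence the transfer matrices have a common orthonormal eigenbasis. We make no claim about the completeness of the Bethe vectors.

For antidiagonal $\Xi$ the total $S^3$ is not conserved and this ansatz does not apply. The simplest case is $T=G$. There $\tau=\beta+\beta^*$ is a compact perturbation of the free Jacobi matrix and has essential spectrum $[-2,2]$.

## 7. Concluding remarks

At real $q$ the hybrid chains of [1] exhaust the irreducible unitary six-vertex models, whether rationality or causality is assumed. In every rank, the infinite-dimensional part of such a model is a boson chain fixed by one affine permutation.

Three matters remain outside these results. We have not treated $|q|=1$, including roots of unity. We have not treated models with unbounded Lax operators, such as the Toda chain. We have also not listed the inhomogeneities $\lambda_k$ for which the finite-dimensional spin block admits an inner product making it unitary.
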